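# Sharp speed limit for topological photon transfer in Fock-state lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit coupled to two cavities can pump photons between them along a Fock-state lattice. Sinusoidal couplings have been singled out as optimal within a power-law family, but the shortest transfer time over all profiles has been unknown. It is determined here up to an additive term independent of the photon number $N$. For $g_1^2+g_2^2\le g_0^2$ it equals $\pi\sqrt N/g_0$, and for $|g_j|\le g_0$ it equals $2\sqrt{2N}/g_0$. At shorter times the fidelity of every protocol has a Gaussian upper bound. An explicit pulse reaches infidelity $\varepsilon$ with an extra time of order $\ln^2(1/\varepsilon)/g_0$, and transfers all states with at most $N$ photons. By comparison, the sinusoidal pump stays below a small infidelity $\varepsilon$ only after a time close to $\pi\sqrt{N/\varepsilon}/g_0$. The best fidelity under weak relaxation and dephasing is also obtained exactly at large $N$. All results are analytical.

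## I. Introduction

Topological pumping carries light across a lattice by slowly deforming a protected mode [1]. For quantized light the lattice can be built from photon-number states, with hoppings fixed by bosonic statistics [2]. The simplest such Fock-state lattice (FSL) belongs to the two-mode Jaynes–Cummings (JC) model. Its dark state moves an arbitrary field from one cavity to the other [3,4], and a five-photon transfer has been realized in a superconducting circuit [5].

How fast this pump can run is only partly understood. The adiabatic condition involves $\sqrt N$ [6,7], but it gives neither a sharp constant nor a bound on nonadiabatic protocols. Wu *et al.* [6] proposed a global adiabatic criterion (GAC) based on the mean and variance of a nonadiabaticity factor. They concluded that the sinusoid is the best power-law profile, and fitted a linear law in $N$ to simulated optimal durations. Exact time-optimal control is known for one photon [8]. For chains with independently tunable bonds, Román-Cortés *et al.* [9] recently derived a center-of-mass bound whose slope is within 2% of a numerical protocol. The FSL poses a different problem, because two controls drive all of its $2N$ bonds.

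In this work, we optimize over all coupling profiles. Let $T_N(\varepsilon)$ be the least time needed to transfer $N$ photons with infidelity at most $\varepsilon$. We prove that, for every $N\ge1$ and $0<\varepsilon<1$,

$$
\ell_p\sqrt N-4-2\sqrt{\ln\frac1{1-\varepsilon}}\;\le\; g_0T_N(\varepsilon)\;\le\;\ell_p\sqrt N+C\ln^2\frac2\varepsilon .\tag{1}
$$

Here $C$ is an absolute constant, and $\ell_p$ is an explicit number set by the constraint on the couplings. The lower bound follows from a light cone in the FSL. The upper bound follows from a gap estimate in the moving frame that is uniform in $N$. We then include decoherence and compare the result with sinusoidal pumping.

## II. FSL with bounded couplings

With $\hbar=1$, the resonant two-mode JC model is

$$
H(t)=\sum_{j=1}^2 g_j(t)\,\sigma^+a_j+\text{H.c.},\qquad \|(g_1,g_2)\|_p\le g_0,\tag{2}
$$

where $1\le p\le\infty$. The case $p=2$ contains the sinusoid, and $p=\infty$ describes separately limited couplers. The power-law profile of Ref. [6] with exponent $\alpha\le2$ saturates the constraint with $p=2/\alpha$.

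The sector with $N$ excitations is a chain $D_0,U_0,D_1,\dots,U_{N-1},D_N$, where

$$
D_k=|{\downarrow};N-k,k\rangle,\qquad U_k=|{\uparrow};N-k-1,k\rangle .
$$

The site $U_k$ couples to $D_k$ with strength $g_1\sqrt{N-k}$ and to $D_{k+1}$ with strength $g_2\sqrt{k+1}$. The system starts at $D_0$, and the fidelity $F$ is the population of $D_N$ at time $T$.

Define

$$
r(\theta)=\|(\sin\theta,\cos\theta)\|_p\le\sqrt2,\qquad \ell(\theta)=2\int_0^\theta r(\theta')\,d\theta',\qquad \ell_p=\ell(\pi/2).\tag{3}
$$

In particular, $\ell_1=4$, $\ell_2=\pi$ and $\ell_\infty=2\sqrt2$. Below, $C$ and $c$ denote positive absolute constants whose values may change from line to line.

## III. Speed limit of photon transfer

A classical picture suggests the answer. The qubit dipole is at most $1/2$, so a field amplitude changes at a rate of at most $|g_j|/2$. Traversing a quarter circle of radius $\sqrt N$ then takes $\ell_p\sqrt N/g_0$. We turn this picture into a proof with exponential weights of the Combes–Thomas type [10]. The proof allows complex couplings and arbitrary diagonal terms, such as detunings and Kerr shifts.

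Set $w_1=(\sin\theta/r)^{p-1}$ and $w_2=(\cos\theta/r)^{p-1}$. For $p=\infty$, take $(w_1,w_2)=(0,1)$ below $\pi/4$, $(1,0)$ above it, and $(\frac12,\frac12)$ at $\pi/4$. Both functions lie in $[0,1]$, $w_1$ is nondecreasing, and $w_2(\theta)=w_1(\pi/2-\theta)$. Hölder's inequality and direct substitution give

$$
|g_1|w_1+|g_2|w_2\le g_0,\qquad w_1\sin\theta+w_2\cos\theta=r .
$$

Let $\sin^2\theta_x=x/N$. Given numbers $\mu_k\ge0$, define a diagonal operator $\phi$ by $\phi(D_0)=0$ and

$$
\sinh[\phi(U_k)-\phi(D_k)]=\frac{\mu_kw_1(\theta_k)}{\sqrt{N-k}},\qquad
\sinh[\phi(D_{k+1})-\phi(U_k)]=\frac{\mu_kw_2(\theta_{k+1})}{\sqrt{k+1}} .\tag{4}
$$

For $W=e^{2\phi}$ we have $i[H,W]=e^\phi Be^\phi$, where $B$ is Hermitian and $|B_{xy}|=2|H_{xy}|\sinh|\phi_x-\phi_y|$. The bosonic factors cancel, leaving entries of modulus $2\mu_k|g_1|w_1(\theta_k)$ and $2\mu_k|g_2|w_2(\theta_{k+1})$.

A Hermitian matrix is bounded above by the diagonal matrix of its absolute row sums. Since $w_2(\theta_{k+1})\le w_2(\theta_k)$, this gives

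$$
\frac{d}{dt}\langle W\rangle\le2g_0\langle\hat\mu W\rangle ,\tag{5}
$$

where $\hat\mu$ assigns to each site the largest $\mu_k$ on its adjacent bonds.

Now take all $\mu_k=\mu$. Then $\phi(D_k)$ consists of two sums with monotone terms, which we compare with integrals over $0\le x\le k$. In each sum, the comparison costs at most $\int_0^1\mu x^{-1/2}dx=2\mu$. Replacing $\operatorname{arsinh}$ by its argument costs at most

$$
\int_0^\infty\Big[\frac{\mu}{\sqrt x}-\operatorname{arsinh}\frac{\mu}{\sqrt x}\Big]dx=\mu^2 .
$$

The two remaining integrals add up to $2\mu\sqrt N\int_0^{\theta_k}(w_1\sin\theta+w_2\cos\theta)\,d\theta$. Therefore

$$
\phi(D_k)\ge\mu\,[\ell(\theta_k)\sqrt N-4]-2\mu^2 .\tag{6}
$$

By Eq. (5), the probability of finding at least $k$ photons in cavity 2 is at most $e^{2\mu g_0T-2\phi(D_k)}$. Optimizing $\mu$ yields

$$
\Pr(n_2\ge k)\le\exp\Big\{-\tfrac14\big[\ell(\theta_k)\sqrt N-4-g_0T\big]_+^2\Big\},\tag{7}
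$$

where $[x]_+=\max(x,0)$. The case $k=N$ proves the lower bound in Eq. (1).

## IV. Zero mode and gap in the moving frame

To reach this limit, take $g_1=G\sin\theta$ and $g_2=G\cos\theta$ with $G=g_0/r(\theta)$. Introduce the time $d\tau=G\,dt$ and the pumping speed

$$
\lambda=2\sqrt N\,\frac{d\theta}{d\tau},\qquad \delta=1-\lambda .
$$

The bright and dark modes are $b_0=a_1\sin\theta+a_2\cos\theta$ and $b_1=a_1\cos\theta-a_2\sin\theta$. In their moving Fock basis, the evolution in $\tau$ is generated exactly by

$$
K=\sigma^+b_0+\sigma^-b_0^\dagger+\frac{i\lambda}{2\sqrt N}\,(b_0^\dagger b_1-b_1^\dagger b_0).\tag{8}
$$

Replacing $b_1$ by $\sqrt N$ gives the driven JC model of Alsing, Guo and Carmichael [11]. Its levels $\pm\sqrt j\,(1-\lambda^2)^{3/4}$ collapse at $\lambda=1$, which is precisely the limiting speed of Sec. III. This suggests following the zero mode of $K$ toward the collapse. We now establish the necessary estimates at finite $N$, without that replacement.

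Fix a sector with $n$ excitations, $1\le n\le N$, and let $m=b_0^\dagger b_0+\sigma^+\sigma^-$. For each $m=0,\dots,n$ there is one basis state with an even number of bright photons. Multiply it by $(-i)^m$ and call it $e_m$. For each $m\ge1$ there is also one with an odd number $k_m$ of bright photons, where $k_m=m$ for odd $m$ and $k_m=m-1$ for even $m$. Multiply it by $i(-i)^m$ and call it $o_m$. In this basis,

$$
-iK=A(\lambda)=\begin{pmatrix}0&M\\-M^T&0\end{pmatrix},
$$

$$
Mo_m=\sqrt m\,e_m-\frac{\lambda}{2\sqrt N}\Big[\sqrt{(k_m+1)(n-m)}\;e_{m+1}+\sqrt{k_m(n-m+1)}\;e_{m-1}\Big].\tag{9}
$$

The dark state $e_0$ equals $|{\downarrow};n,0\rangle$ at $\theta=0$ and $(-1)^n|{\downarrow};0,n\rangle$ at $\theta=\pi/2$. Transfer therefore means returning to $e_0$.

Let $0\le\lambda<1$. Take a real unit vector $v=\sum v_mo_m$, and put $u=\sum\sqrt m\,v_me_m$ and $\nu=\|u\|\ge1$. Equation (9) gives

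$$
u^TMv=\nu^2-\frac{\lambda}{2\sqrt N}\sum_{m=1}^{n-1}\sqrt{n-m}\;t_mu_mu_{m+1},
$$

where $t_m=2$ for even $m$, and

$$
t_m=\frac{2m+1}{\sqrt{m(m+1)}}\le2+\frac1{4m(m+1)}\quad\text{for odd }m .
$$

Hardy's inequality [12] states that $\sum_{m\ge1}(x_m-x_{m-1})^2\ge\frac14\sum_{m\ge1} x_m^2/m^2$ when $x_0=0$. Applied to $x_m=|u_m|$, it gives

$$
\sum|u_mu_{m+1}|\le\nu^2-\frac18\sum\frac{u_m^2}{m^2}.
$$

The excess of $t_m$ over 2 lowers $u^TMv$ by at most $\frac{\lambda}{16}\sum u_m^2/m^2$. Hence

$$
u^TMv\ge\delta\nu^2+\frac{\lambda}{16}\sum\frac{v_m^2}{m}\ge\delta\nu^2+\frac{\lambda}{16\nu^2},
$$

where the last step is the Cauchy–Schwarz inequality. It follows that

$$
\|Mv\|\ge\delta\nu+\frac{\lambda}{16\nu^3}\ge\frac{\delta\nu}2+\frac1{16\nu^3}\ge\frac12\,\delta^{3/4},\tag{10}
$$

by the arithmetic–geometric mean inequality. For $M'=\partial_\lambda M$, Eq. (9) also gives

$$
\|M'v\|\le\frac{1+\sqrt2}2\,\nu\le\frac54\nu\le\frac5{4\delta}\|Mv\| .\tag{11}
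$$

Thus $A$ has a unique zero mode $\psi(\lambda)$, with $\psi(0)=e_0$, and its gap is at least $\delta^{3/4}/2$ for all $n\le N$.

The zero mode has a closed form. Let $s_m^2=4^{-j}\binom{2j}{j}$ with $j=\lfloor m/2\rfloor$, so that $\sqrt{k_m+1}\,s_{m+1}=\sqrt{k_m}\,s_{m-1}=\sqrt m\,s_m$. Writing $\psi_m=s_mf_m$ reduces $M^T\psi=0$ to

$$
f_m=\frac{\lambda}{2\sqrt N}\big(\sqrt{n-m}\,f_{m+1}+\sqrt{n-m+1}\,f_{m-1}\big),\qquad 1\le m\le n .\tag{12}
$$

This is the Hermite recurrence, solved by $f_m\propto \mathrm{He}_{n-m}(2\sqrt N/\lambda)/\sqrt{(n-m)!}$.

We also need complex speeds $z$ with $|z-\lambda|\le\delta/10$. Transposes below involve no complex conjugation. Write

$$
M(z)=(1+X)M(\lambda),\qquad X=(z-\lambda)\,M'(M^TM)^{-1}M^T ,
$$

with $M=M(\lambda)$ in the second formula. Equation (11) gives $\|X\|\le5|z-\lambda|/(4\delta)\le1/8$. The vector $y=(1+X^T)^{-1}\psi(\lambda)$ is annihilated by $M(z)^T$ and obeys $|y^Ty-1|<1/3$. Hence $\psi(z)=y/\sqrt{y^Ty}$ continues the zero mode analytically.

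Next use the polar decomposition $M(\lambda)=V|M|$ and put $Z=(1+X)V$, so that $\|Z^TZ-1\|<1/3$. The left inverse

$$
M^+(z)=[M(z)^TM(z)]^{-1}M(z)^T=|M|^{-1}(Z^TZ)^{-1}Z^T
$$

is then analytic, and Eq. (10) bounds its norm. The matrix

$$
S=\begin{pmatrix}0&-(M^+)^T\\ M^+&0\end{pmatrix}
$$

satisfies $AS=1-\psi\psi^T$ and $\psi^TS=0$. Throughout the disk we obtain

$$
\|S(z)\|\le4\delta^{-3/4},\qquad\|\psi(z)-\psi(\lambda)\|\le C|z-\lambda|/\delta .\tag{13}
$$

## V. Topological photon transfer at the speed limit

Suppose the speed approaches its limit as $\delta\sim\tau^{-b}$. The total delay $\int\delta\,d\tau$ is finite if $b>1$. The gap suggests that the motion remains adiabatic if $\tau\delta^{3/4}$ grows, that is, if $b<4/3$. Both conditions can be met, and we choose

$$
\lambda(\tau)=e^{-h(\tau)},\qquad h(\tau)=\Big(\frac{\tau_0}{\tau}\Big)^{6/5}+\Big(\frac{\tau_0}{\tau_f-\tau}\Big)^{6/5}.\tag{14}
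$$

The only free parameter is $\tau_0$. The end point $\tau_f$ is fixed by $\int_0^{\tau_f}\lambda\,d\tau=\pi\sqrt N$, so that $\theta$ runs from $0$ to $\pi/2$. The couplings are real and nonnegative, and no counterdiabatic term is added.

Since $1-e^{-x-y}\le(1-e^{-x})+(1-e^{-y})$, the physical duration obeys

$$
g_0T=\int_0^{\tau_f}r\,(\lambda+\delta)\,d\tau\le\ell_p\sqrt N+2\sqrt2\,\Gamma(\tfrac16)\,\tau_0\le\ell_p\sqrt N+16\tau_0 .\tag{15}
$$

We bound the error by a superadiabatic iteration with Cauchy estimates, in the tradition of Refs. [13,14]. The point is to keep every constant independent of $N$. Dots now denote $d/d\tau$. Starting from $\chi_0=0$, define

$$
\chi_{j+1}=S\,\Phi(\chi_j),\qquad \Phi(\chi)=\dot\psi+\dot\chi+(\dot\psi^T\chi)\,\chi .
$$

Every $\chi_j$ is orthogonal to $\psi$, so $\psi^T\Phi(\chi_j)=-\dot\psi^T\chi_j$. For $\tilde\psi=\psi+\chi_J$, this implies

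$$
\dot{\tilde\psi}+(\dot\psi^T\chi_J)\,\tilde\psi-A\tilde\psi=R,\qquad R=(1-\psi\psi^T)\,[\Phi(\chi_J)-\Phi(\chi_{J-1})].
$$

At real $\tau$, the matrix $A$ is real antisymmetric and $\|\tilde\psi\|\ge1$. The unit vector $\hat\psi=\tilde\psi/\|\tilde\psi\|$ therefore satisfies

$$
\|\dot{\hat\psi}-A\hat\psi\|=\frac{\|(1-\hat\psi\hat\psi^T)R\|}{\|\tilde\psi\|}\le\|R\| .\tag{16}
$$

Fix a real $\tau$. Let $d=\min(\tau,\tau_f-\tau)$, and evaluate $h$ and $\delta$ at this point. On the complex disk $|\tau'-\tau|\le\beta d$, with $\beta$ small, we have $|h(\tau')-h|\le C\beta h$. Consequently

$$
|\lambda(\tau')-\lambda(\tau)|\le C\beta\,he^{-h/2}\le C\beta\,\delta ,
$$

because $h\le2\sinh(h/2)$. Choose the absolute constant $\beta$ so that the right side is at most $\delta/10$. Equation (13) then applies on the whole disk and gives $\|\psi(\tau')-\psi(\tau)\|\le Ce^{-h/4}$. By Cauchy's estimate, $\|\dot\psi\|\le Ce^{-h/4}/d$ on the disk of half the radius.

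Consider the nested disks of radii $\frac12\beta d\,(1-j/J)$, for $j=0,\dots,J$. Let $\Delta_j$ be the supremum of $\|\chi_{j+1}-\chi_j\|$ on disk $j$. As long as the iterates have norm at most one, Cauchy's estimate bounds $\Phi(\chi_j)-\Phi(\chi_{j-1})$ on disk $j$ by $C(J/d)\Delta_{j-1}$. For a suitable absolute constant $C_1$, we thus have

$$
\Delta_0\le qe^{-h/4},\qquad \Delta_j\le q\,\Delta_{j-1},\qquad q=\frac{C_1J}{d\,\delta^{3/4}} .
$$

If $q\le1/2$, the induction closes and gives

$$
\|\chi_J\|\le e^{-h/4},\qquad \|R\|\le C\,\frac Jd\,q^J .\tag{17}
$$

Set $\tau_1=\sqrt{\tau_0}$ and $J=\lfloor\tau_1/4C_1\rfloor$. We may assume that $\tau_0\ge1$ and $J\ge1$, since bounded $\tau_0$ is covered by the constant in the final estimate. From $\delta\ge\frac12\min(1,h)$ we find, for $d\ge\tau_1$,

$$
d\,\delta^{3/4}\ge\tfrac12\min\big(d,\;\tau_0^{9/10}d^{1/10}\big)\ge\tfrac12\,\tau_1^{9/10}d^{1/10}.
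$$

Hence $q\le\frac12(\tau_1/d)^{1/10}$. By Eqs. (16) and (17) and Duhamel's formula, the error accumulated in the region $d\ge\tau_1$ is at most

$$
CJ\,2^{-J}\int_{\tau_1}^\infty\Big(\frac{\tau_1}{x}\Big)^{J/10}\frac{dx}{x}=10\,C\,2^{-J},
$$

however long the pulse is.

In the two end regions $d\le\tau_1$, we have $h\ge\tau_1$ and $\|Ae_0\|\le\lambda/2$. Treating $e_0$ as stationary there costs at most $\tau_1e^{-\tau_1}$. At the two junctions, Eqs. (13) and (17) give $\|\hat\psi-e_0\|\le Ce^{-\tau_1/4}$. Adding these errors, the laboratory-frame propagator $\mathcal U$ obeys

$$
\big\|\,\mathcal U|{\downarrow};n,0\rangle-(-1)^n|{\downarrow};0,n\rangle\big\|\le Ce^{-c\sqrt{\tau_0}}\qquad(0\le n\le N).\tag{18}
$$

Taking $\tau_0$ proportional to $\ln^2(2/\varepsilon)$ in Eq. (15) completes the proof of Eq. (1).

The error vectors for different $n$ are orthogonal. Equation (18) therefore holds for every superposition with at most $N$ photons, including one entangled with another system. An unknown state can thus be transferred in the same leading time as a known Fock state.

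The same pulse can be ended at any angle $\theta_*\le\pi/2$ by requiring $\int\lambda\,d\tau=2\sqrt N\theta_*$. Together with Eq. (7), this determines the largest mean photon number $\bar n_2$. If $g_0T/\sqrt N\to\ell(\theta_*)$, then $\max\bar n_2/N\to\sin^2\theta_*$.

## VI. Optimal fidelity under decoherence

We now use the master equation of Ref. [6]. It contains cavity decay with jump operators $\sqrt{\kappa_j}\,a_j$, cavity dephasing with $\sqrt{2\gamma_{j,\phi}}\,n_j$, and relaxation and dephasing of the qubit.

Extend $W$ by zero outside the $N$-excitation sector. Dephasing does not change $\langle W\rangle$, and relaxation can only lower it. Equation (5) becomes

$$
\frac{d}{dt}\langle W\rangle\le\langle(2g_0\hat\mu-\Lambda)W\rangle,\qquad\Lambda=\kappa_1n_1+\kappa_2n_2 .
$$

In particular, the fidelity bound from Eq. (7) survives decoherence.

Now choose $2g_0\mu_k=\kappa_1(N-k-1)+\kappa_2k$. Then $2g_0\hat\mu\le\Lambda$, so $F\le e^{-2\phi(D_N)}$ at all times. Pair each bond in Eq. (4) with its mirror image. Their parameters add up to

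$$
\mu_*=\bar\kappa(N-1)/g_0,\qquad\bar\kappa=(\kappa_1+\kappa_2)/2 .
$$

Since $\operatorname{arsinh}$ is subadditive, $2\phi(D_N)$ is at least the value of $\phi(D_N)$ for the constant choice $\mu_*$. Equation (6) then gives, for every pulse and every duration,

$$
F\le\exp\big[-\mu_*(\ell_p\sqrt N-4-2\mu_*)\big].\tag{19}
$$

This ceiling is asymptotically exact. Suppose that all decoherence rates are $O(g_0N^{-3/2})$ and that $\bar\kappa N^{3/2}/g_0\to\eta$. We show that

$$
\lim_{N\to\infty}\ \sup_{T,\,g_1,\,g_2}F=e^{-\ell_p\eta}.\tag{20}
$$

Let $\lambda$ rise linearly to $\lambda_*<1$ in a time $\tau_r$, stay constant, and fall symmetrically. Both parameters are fixed as $N\to\infty$. The trial state $\psi+S\dot\psi$ has residual $\partial_\tau(S\dot\psi)$. By Eq. (13), each lossless ramp therefore connects $e_0$ and $\psi(\lambda_*)$ with error $O(1/\tau_r)$, uniformly in $N$. The qubit channels contribute $O(1/N)$ and can be dropped.

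Subtract the classical values $N\cos^2\theta$ and $N\sin^2\theta$ from $n_1$ and $n_2$ in the dephasing operators, and call the results $L_j$. This leaves the master equation unchanged. Let $\bar\Lambda$ be the corresponding classical value of $\Lambda$.

The no-jump branch $\Psi_0$ gives a lower bound on $F$. On each of the three stages, compare it with the lossless solution $\Psi$ that has the same initial value. For $\Delta=\Psi_0-e^{-\frac12\int\bar\Lambda\,dt}\Psi$, the bounds $\|\Delta\|\le2$ and $xy-x^2\le y^2/4$ give

$$
\frac{d}{dt}\|\Delta\|^2\le2\|(\Lambda-\bar\Lambda)\Psi\|+\frac14\sum_j\|L_j\Psi\|^2 .\tag{21}
$$

Each $n_j$ differs from its classical value by $\pm Y\sin\theta\cos\theta$, where $Y=b_0^\dagger b_1+b_1^\dagger b_0$, plus a term diagonal in the moving basis and bounded in modulus by $m$.

On the plateau, $\Psi=\psi(\lambda_*)$. Let $\xi<1$ solve $\xi+\xi^{-1}=2/\lambda_*$. Downward induction in Eq. (12) gives $0<f_m/f_{m-1}\le\xi$. As $N\to\infty$, the recursion for these ratios becomes $x\mapsto\lambda_*/(2-\lambda_*x)$, a contraction of $[0,\xi]$ with fixed point $\xi$. Each ratio therefore tends to $\xi$, and all moments of $m$ stay bounded.

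The component of $Y\psi$ on $o_m$ has modulus $\sqrt m\,s_m|\sqrt{N-m}\,f_{m+1}-\sqrt{N-m+1}\,f_{m-1}|$. Since $s_m$ is nonincreasing, $\langle m\rangle\le\xi^2/(1-\xi^2)$. Dominated convergence gives

$$
\lim_{N\to\infty}\frac{\|Y\psi\|^2}{N}=(\xi^{-1}-\xi)^2\lim_{N\to\infty}\langle m\rangle\le1-\xi^2 .
$$

The plateau lasts $O(\sqrt N/g_0\lambda_*)$. Its contribution to the integral of Eq. (21) is thus $O[(1-\xi^2)/\lambda_*]+o(1)$.

On the ramps, Eq. (8) gives $|d\langle m\rangle/d\tau|\le\lambda\sqrt{\langle m\rangle}$, so $\langle m\rangle$ stays bounded. Then $\|Y\Psi\|^2$ and $\|m\Psi\|^2$ are $O(N)$, and the ramps contribute $o(1)$.

The no-jump propagator is a contraction, so the errors of the three stages add. The symmetry $r(\theta)=r(\pi/2-\theta)$ gives $\int\bar\Lambda\,dt\to\ell_p\eta/\lambda_*$. Letting $N\to\infty$, then $\tau_r\to\infty$, and finally $\lambda_*\to1$, so that $\xi\to1$, proves Eq. (20).

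Dephasing of the same order as the decay has dropped out of the optimum. The reason is that the moving zero mode becomes number squeezed as it approaches the speed limit.

## VII. Near-critical pumping *vs.* sinusoidal pumping

The nonadiabaticity factor of Ref. [6] is $Q=\lambda/2\sqrt2$. The GAC requires $\Delta E_{\min}T(\overline Q^2+\sigma_Q^2)^{1/2}\le\sqrt{\varepsilon_c}$, where $\overline Q$ and $\sigma_Q^2$ are the mean and variance of $Q$. For any constant-gap transfer, the left side is at least $\pi\sqrt N/2\sqrt2>1$. As stated, the criterion therefore certifies no infidelity below one, and we calculate the sinusoidal error directly.

For the sinusoid, $\tau_f=g_0T$ and $\lambda=\pi\sqrt N/g_0T$ is constant. Let $E_1\le E_2\le\cdots$ be the singular values of $M$ for $n=N$, with right singular vectors $v^{(j)}$. Since $M^Te_0=-\lambda o_1/2$, the real transfer amplitude $\mathcal A=e_0^Te^{A\tau_f}e_0$ obeys

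$$
1-\mathcal A=\sum_j\frac{\lambda^2\,(v^{(j)}_1)^2}{2E_j^2}\,\sin^2\frac{E_jg_0T}{2}.
$$

Equation (11) and the min–max principle give $|E_j/\sqrt j-1|\le5\lambda/4$. Also $\sum_jE_j^2(v_1^{(j)})^2=\|Mo_1\|^2=1+O(\lambda^2)$, so the levels $j\ge2$ carry a total weight $O(\lambda)$. Uniformly in $N$,

$$
1-F=\lambda^2\sin^2\frac{E_1g_0T}{2}+O(\lambda^3).\tag{22}
$$

The phase $E_1g_0T$ is continuous in $T$ and stays within $5\pi\sqrt N/4$ of $g_0T$. It therefore crosses an odd multiple of $\pi$ in every interval of $g_0T$ of length $5\pi\sqrt N$. The duration beyond which the infidelity stays below a small $\varepsilon$ is thus

$$
g_0T_{\sin}(\varepsilon)=\pi\sqrt{N/\varepsilon}\;\big[1+O(\sqrt\varepsilon)\big].\tag{23}
$$

For the pulse in Eq. (14), the corresponding value is at most $\pi\sqrt N+C\ln^2(2/\varepsilon)$. Indeed, stretching that pulse by a factor $\zeta\ge1$ replaces $A(\lambda)$ by $\zeta A(\lambda/\zeta)$, which preserves every estimate in Sec. V. At large $N$ the gain over the sinusoid is therefore about $\varepsilon^{-1/2}$, under the same constraint and with the same constant gap. The nonadiabaticity should be nearly uniform in the middle of the pulse, as the GAC suggests, but switching it on and off smoothly removes the algebraic error.

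A sinusoid tuned to an interference minimum of Eq. (22) can do better than Eq. (23), although it remains subject to Eq. (7) with $p=2$. If the couplers are limited separately, our pulse is asymptotically faster than every such tuning by 10%, since $\ell_\infty/\ell_2\approx0.90$.

Another benchmark is to swap the photons one at a time, as in Law–Eberly state synthesis [15]. This transfers a known Fock state exactly in the time $(\pi/g_0)\sum_{k=1}^Nk^{-1/2}\sim2\pi\sqrt N/g_0$, which is twice the optimum for $p=2$. Finally, the linear fit of Ref. [6] cannot describe complete transfer at large $N$, where the minimum time is $\pi\sqrt N/g_0\approx55.6\sqrt N$ ns for $g_0/2\pi=9$ MHz.

## VIII. Conclusion

We have determined the minimum time for photon transfer in the two-mode JC model, over all coupling profiles, up to an additive term independent of $N$. The best fidelity rises from near zero to near one within a window of fixed width around $\ell_p\sqrt N/g_0$. This threshold is reached by following an exact zero mode of the moving frame toward its level collapse, and the same mechanism attains the best fidelity under weak decoherence.

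The constant $C$ in Eq. (1) has not been optimized, so we make no claim to improve the simulated five-photon duration of Ref. [6]. The exact additive term remains open, as does the question of whether strictly zero error is possible at the same leading time.

## References

[1] T. Ozawa *et al.*, Rev. Mod. Phys. **91**, 015006 (2019).

[2] H. Cai and D.-W. Wang, Natl. Sci. Rev. **8**, nwaa196 (2021).

[3] F. Mattinson, M. Kira, and S. Stenholm, J. Mod. Opt. **48**, 889 (2001).

[4] J. Larson and E. Andersson, Phys. Rev. A **71**, 053814 (2005).

[5] J. Deng *et al.*, Science **378**, 966 (2022).

[6] J.-L. Wu, P.-Y. Song, J. Li, Y. Gao, Y. Wang, and S.-L. Su, arXiv:2606.03409.

[7] V. Z. Vasilev, B. Militello, A. Napoli, and N. V. Vitanov, arXiv:2611.03220.

[8] U. Boscain, G. Charlot, J.-P. Gauthier, S. Guérin, and H.-R. Jauslin, J. Math. Phys. **43**, 2107 (2002).

[9] E. Román-Cortés, M. Mazanov, A. A. Stepanenko, L. Hernández-Pranzini, R. A. Vicencio, and M. A. Gorlach, arXiv:2612.22884.

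[10] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[11] P. Alsing, D.-S. Guo, and H. J. Carmichael, Phys. Rev. A **45**, 5135 (1992).

[12] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities* (Cambridge University Press, 1952), Theorem 326.

[13] M. V. Berry, Proc. R. Soc. Lond. A **414**, 31 (1987).

[14] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[15] C. K. Law and J. H. Eberly, Phys. Rev. Lett. **76**, 1055 (1996).
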